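\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\SBO}{\mathrm{SBO}_{\beta,a}}
\newcommand{\tl}{\tilde{\lambda}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tu}{\tilde{u}}

\title{Hard edge universality by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rider and Waters that the smallest points of a beta ensemble on the half-line converge to the eigenvalues of the Stochastic Bessel Operator. After conditioning on all but a small fraction of the points, the Holley--Preston inequality places the remaining ones between two nearby dilations of the beta-Laguerre ensemble. The only asymptotic information needed about the given ensemble is its global law of large numbers. The proof covers all $\beta>0$, and all confining $C^1$ potentials whose equilibrium measure has the usual hard edge behavior at the origin.
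\end{abstract}

\section{Introduction}

This note gives a short proof that the smallest points of a log-gas on $\RR_+=[0,\infty)$ have a scaling limit which does not depend on the potential. Fix $\beta>0$ and $a>-1$ throughout. The $\beta$-ensemble with potential $V$ is the random vector $0<\lambda_1<\dots<\lambda_n$ with density proportional to
\begin{equation}
\label{density}
  \prod_{i<j}(\lambda_j-\lambda_i)^{\beta}\,\prod_{i=1}^n \lambda_i^{\gamma}\,e^{-\beta nV(\lambda_i)},
  \qquad \gamma=\frac{\beta}{2}(a+1)-1.
\end{equation}
The choice $V(x)=x/2$ gives the $\beta$-Laguerre ensemble, whose points we denote by $\xi_1<\dots<\xi_n$. For $\beta=1,2,4$ and integer $a$ these are the eigenvalues of a Wishart matrix.

Starting from the bidiagonal model of Dumitriu and Edelman \cite{DE}, Edelman and Sutton \cite{ES} predicted that the smallest Laguerre points are governed by a random differential operator. In the form given to it by Ram\'{\i}rez and Rider \cite{RR}, this Stochastic Bessel Operator is
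\[
  \SBO=-\,e^{(a+1)x+\frac{2}{\sqrt\beta}b(x)}\,\frac{d}{dx}\,e^{-ax-\frac{2}{\sqrt\beta}b(x)}\,\frac{d}{dx},
\]
with $b$ a standard Brownian motion and a Dirichlet condition at zero. Precisely, it is the inverse of the integral operator with kernel $\int_0^{x\wedge y}e^{az+\frac{2}{\sqrt\beta}b(z)}dz$ on $L^2(\RR_+,e^{-(a+1)x-\frac{2}{\sqrt\beta}b(x)}dx)$. Theorem 1 of \cite{RR} states that, for all $\beta>0$ and $a>-1$, its spectrum almost surely consists of simple eigenvalues $0<\Lambda_1<\Lambda_2<\cdots$, and that
\begin{equation}
\label{laguerre}
  n^2(\xi_1,\dots,\xi_k)\Rightarrow(\Lambda_1,\dots,\Lambda_k)\quad\text{for every fixed }k.
\end{equation}

Rider and Waters \cite{RW} proved that this limit is universal. The following is their Theorem 1, with the restriction $\beta\ge1$ removed.

\begin{theorem}
\label{thm:universal}
Let $\beta>0$ and $a>-1$, and let $V$ be a polynomial for which $x\mapsto V(x^2)$ is uniformly convex. There is a constant $c_V>0$, depending only on $V$, such that for every fixed $k$ the points of \eqref{density} satisfy
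\begin{equation}
\label{limit}
  c_V\,n^2(\lambda_1,\dots,\lambda_k)\Rightarrow(\Lambda_1,\dots,\Lambda_k)\quad\text{as }n\to\infty.
\end{equation}
\end{theorem}

We reduce the theorem to the Laguerre case \eqref{laguerre} by a stochastic comparison, working directly with the density \eqref{density}. Apart from \eqref{laguerre}, we quote only the Holley--Preston inequality and textbook facts from logarithmic potential theory.

At $\beta=1,2,4$, hard edge universality was first obtained from orthogonal polynomials; see \cite{KV,DGKV}. The proof in \cite{RW} analyzes a bidiagonal model with dependent entries. Recently Kwak \cite{Kw} has taken that approach further, constructing couplings with sharp rates for the same potentials when $\beta>0$ and $a>0$.

Several ingredients of our argument have precedents. Conditioning on the outer points is central to the work of Bourgade, Erd\H{o}s and Yau \cite{BEY}, where it is combined with rigidity estimates. At $\beta=2$, Kuijlaars and Mi\~na-D\'{\i}az \cite{KM} place a conditional weight between two tractable ones and then compare kernels in the manner of Lubinsky \cite{Lub}; Molag and Stevens \cite{MS} prove the corresponding result for the Bessel process. The total positivity of densities such as \eqref{density} is known from multivariate statistics \cite{DH,KR}, and monotonicity in boundary data is a standard tool for line ensembles \cite{CH}. The observation added here is that, at a hard edge, monotonicity and dilation together make the global law of large numbers sufficient.

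\subsection*{Equilibrium measures and stochastic order}

Let $V\in C^1(\RR_+)$ satisfy $V(x)/\log x\to\infty$ as $x\to\infty$. Its equilibrium measure $\mu_V$ is the unique minimizer, among probability measures on $\RR_+$, of
\begin{equation}
\label{energy}
  I(\mu)=\iint h(x,y)\,\mu(dx)\mu(dy),\qquad h(x,y)=V(x)+V(y)-\log|x-y|.
\end{equation}
It has compact support and finite logarithmic energy \cite[Theorem I.1.3]{ST}. In particular $F_V(x)=\mu_V([0,x])$ is continuous. We call $V$ \emph{regular} if, for some $c_V\in(0,\infty)$,
\begin{equation}
\label{regular}
  F_V(x)\sim\frac{2}{\pi}\sqrt{c_V\,x}\quad\text{as }x\downarrow0.
\end{equation}
Proposition \ref{prop:poly} below shows that the potentials of Theorem \ref{thm:universal} are regular, and that $V(x)=cx/2$ has $c_V=c$.

Our main technical result says that the ensemble with more mass near the origin has stochastically smaller points there. A function of several variables is called increasing if it is nondecreasing in each of them.

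\begin{theorem}
\label{thm:compare}
Let $\lambda$ and $\tl$ be the $n$-point ensembles with regular potentials $V$ and $\tV$, and suppose that $c_V>c_{\tV}$. There are $\delta>0$ and $\epsilon_n\to0$ such that, with $m=\lfloor\delta n\rfloor$,
\[
  Ef(\lambda_1,\dots,\lambda_m)\le Ef(\tl_1,\dots,\tl_m)+\epsilon_n
\]
for every increasing Borel function $f:\RR_+^m\to[0,1]$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
By scaling in \eqref{density}, the ensemble with potential $cx/2$ has the law of $\xi/c$. Fix $\rho>1$ and $s_1,\dots,s_k\ge0$, and write $\langle s,x\rangle=\sum_{i\le k}s_ix_i$. Use Theorem \ref{thm:compare} to compare $V$ with the linear potentials having $c=c_V/\rho$ and $c=\rho c_V$, taking $f(x)=1-e^{-c_Vn^2\langle s,x\rangle}$. This gives
\[
  Ee^{-\rho n^2\langle s,\xi\rangle}-o(1)\;\le\;Ee^{-c_Vn^2\langle s,\lambda\rangle}\;\le\;Ee^{-\rho^{-1}n^2\langle s,\xi\rangle}+o(1).
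\]
By \eqref{laguerre} the outer terms converge to $Ee^{-\rho\langle s,\Lambda\rangle}$ and $Ee^{-\rho^{-1}\langle s,\Lambda\rangle}$. Letting $\rho\downarrow1$ shows that the middle term converges to $Ee^{-\langle s,\Lambda\rangle}$. The continuity theorem for Laplace transforms now yields \eqref{limit}.
\end{proof}

\noindent
{\bf Remark.} Only regularity was used, so \eqref{limit} holds for every regular $V$. The potential need not be polynomial or convex, and the support of $\mu_V$ need not be connected.

\subsection*{Overview of the proof}

Conditioned on the points of index greater than $m=\lfloor\delta n\rfloor$, the first $m$ points form a log-gas in an external field. They are pushed toward the origin with force proportional to
\[
  V'(x)+\frac1n\sum_{j>m}\frac{1}{\lambda_j-x},
\]
apart from a term coming from $x^\gamma$, which is the same for all $V$. A stronger push makes them stochastically smaller, so it is enough to compare the forces in the two ensembles.

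The law of large numbers and \eqref{regular} give $\lambda_j\approx\frac{\pi^2}{4c_V}(j/n)^2$ for $\delta n<j\le\eta n$, where $\eta$ is small but fixed. When $c_V>c_{\tV}$, these points contribute at least a multiple of $\int_\delta^\eta t^{-2}dt$ to the difference of the forces. The potentials and the more distant points can offset this only by an amount that does not depend on $\delta$. Hence the difference has the right sign once $\delta$ is small.

Section \ref{sec:eq} records the macroscopic facts, and Section \ref{sec:compare} carries out the comparison.

\subsection*{Comparison with the operator method}

Rider and Waters reach \eqref{limit} through Hilbert--Schmidt convergence of the inverse bidiagonal matrices. This requires a second order expansion of the minimizer of their Hamiltonian, decorrelation and concentration estimates, a functional central limit theorem, and kernel bounds near the singularity. None of these is needed here. On the other hand, our argument concerns eigenvalues only, and does not recover the operator convergence in \cite{RW} or the rates in \cite{Kw}. It is also particular to the hard edge, which is fixed by dilations. A soft edge must be located to within $o(n^{-2/3})$, and the law of large numbers is too coarse for that.

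\section{The equilibrium measure}
\label{sec:eq}

We need two facts on the macroscopic scale. The first is the classical law of large numbers \cite{BG,J}. Since the factor $x^\gamma$ may be singular, the appendix includes a proof in the present setting.

\begin{proposition}
\label{prop:lln}
If $V\in C^1(\RR_+)$ and $V(x)/\log x\to\infty$, then
\[
  \sup_{x\ge0}\,\Bigl|\frac1n\#\{i:\lambda_i\le x\}-F_V(x)\Bigr|\to0\quad\text{in probability.}
\]
\end{proposition}

The second identifies the constant in Theorem \ref{thm:universal}. Let $\omega_r$ be the arcsine law on $[0,r]$, with density $1/(\pi\sqrt{x(r-x)})$. For $V(x)=\sum_pg_px^p$ put
\begin{equation}
\label{T}
  T(r)=\int xV'(x)\,\omega_r(dx)=\sum_{p\ge1}p\,g_p\binom{2p}{p}\Bigl(\frac r4\Bigr)^p.
\end{equation}

\begin{proposition}
\label{prop:poly}
Let $V$ be as in Theorem \ref{thm:universal}. Then $T(R)=1$ for a unique $R>0$, and $V$ is regular with
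\[
  c_V=\Bigl(\int_0^R\frac{T'(r)}{\sqrt r}\,dr\Bigr)^2.
\]
In particular, $V(x)=cx/2$ has $T(r)=cr/4$, $R=4/c$ and $c_V=c$.
\end{proposition}

\begin{proof}
The function $W(s)=V(s^2)$ is even and uniformly convex. So $V$ has the required growth, and $xV'(x)=\frac12\sqrt x\,W'(\sqrt x)$ increases strictly from $0$ to $\infty$. The same is then true of $T$, because $\omega_r$ is the dilation of $\omega_1$ by $r$. This defines $R$.

We claim that $\mu_V$ is the probability measure
\[
  \mu=\int_0^R\omega_r\,T'(r)\,dr;
\]
such representations are standard, see \cite{BR}. By \cite[Theorem I.3.3]{ST}, a compactly supported probability measure $\mu$ of finite energy equals $\mu_V$ if, for $U(x)=\int\log|x-y|\,\mu(dy)$, the function $V-U$ is constant on the support of $\mu$ and at least that constant on the rest of $\RR_+$. The arcsine law satisfies
\[
  \int\log|x-y|\,\omega_r(dy)=\log\frac r4+\int_r^{x\vee r}\frac{dz}{\sqrt{z(z-r)}},\qquad x\ge0.
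\]
Therefore $U(0)$ is finite and
\begin{equation}
\label{U}
  U(x)=U(0)+\int_0^x\int_0^{z\wedge R}\frac{T'(r)\,dr}{\sqrt{z(z-r)}}\,dz.
\end{equation}
On the other hand, \eqref{T} and the beta integral $\int_0^1t^{p-1}(1-t)^{-1/2}dt=4^p/\bigl(p\binom{2p}{p}\bigr)$ give, term by term,
\[
  \int_0^z\frac{T'(r)\,dr}{\sqrt{z(z-r)}}=V'(z),\qquad z>0.
\]
The inner integral in \eqref{U} thus equals $V'(z)$ for $z\le R$, and is at most $V'(z)$ for $z>R$ since $T'\ge0$. So $V-U$ is constant on $[0,R]$ and nondecreasing afterwards. As $U$ is bounded on $[0,R]$, the energy is finite and the claim follows.

Finally, $\omega_r([0,x])=\frac2\pi\arcsin\sqrt{(x/r)\wedge1}\le\sqrt{x/r}$. By dominated convergence, $F_V(x)/\sqrt x\to\frac2\pi\int_0^Rr^{-1/2}T'(r)\,dr$ as $x\downarrow0$, and this limit is finite and positive.
\end{proof}

\section{Stochastic comparison}
\label{sec:compare}

By a weight on $(0,\ell)$, with $0<\ell<\infty$, we mean a positive integrable function $u$ on that interval, extended by zero. Let $P_{m,u}$ be the probability measure on $\RR_+^m$ with density proportional to
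\[
  \Delta(x)^\beta\prod_{i=1}^mu(x_i),\qquad\Delta(x)=\prod_{i<j}(x_j-x_i)_+.
\]
The positive parts restrict this measure to ordered configurations.

\begin{lemma}
\label{lem:mono}
Let $u$ and $\tu$ be weights on $(0,\ell)$ and $(0,\tilde\ell)$, where $\ell\le\tilde\ell$. If $\tu/u$ is nondecreasing on $(0,\ell)$, then $\int f\,dP_{m,u}\le\int f\,dP_{m,\tu}$ for every bounded increasing Borel function $f$.
\end{lemma}

We first use the lemma to prove Theorem \ref{thm:compare}, and then verify it.

\subsection{Conditioning on the outer points}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
We begin by choosing the constants. Fix $A$ and $\tA$ with
\[
  \frac{\pi^2}{4c_V}<A<\tA<\frac{\pi^2}{4c_{\tV}}.
\]
By \eqref{regular} there is an $\eta\in(0,1)$ such that
\begin{equation}
\label{quantiles}
  F_V(At^2)>t>F_{\tV}(\tA t^2)\quad\text{for }0<t\le\eta.
\end{equation}
With $C=\max_{[0,A]}|V'-\tV'|$, take $\delta\in(0,\eta)$ so small that
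\begin{equation}
\label{delta}
  \Bigl(\frac1A-\frac1{\tA}\Bigr)\Bigl(\frac1\delta-\frac1\eta\Bigr)>C+\frac{1}{(\tA-A)\eta^2}.
\end{equation}
Set $m=\lfloor\delta n\rfloor$, $M=\lfloor\eta n\rfloor$ and $t_j=j/n$, with $n$ large enough that $1\le m<M$.

Take $\lambda$ and $\tl$ independent, and consider the event
\[
  G_n=\bigl\{\lambda_j\le At_j^2\text{ and }\tl_j\ge\tA t_j^2\text{ for all }m<j\le M\bigr\}.
\]
By continuity, the inequalities \eqref{quantiles} hold with a uniform positive margin on $[\delta,\eta]$. Proposition \ref{prop:lln} then shows that, with probability tending to one, for every $m<j\le M$ there are more than $j$ points of $\lambda$ in $[0,At_j^2]$ and fewer than $j$ points of $\tl$ in $[0,\tA t_j^2]$. Thus $P(G_n)\to1$.

Now condition on $(\lambda_j,\tl_j)_{j>m}$, which determines whether $G_n$ occurs. From \eqref{density}, the conditional law of $(\lambda_1,\dots,\lambda_m)$ is $P_{m,u}$ with
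\[
  u(x)=x^\gamma e^{-\beta nV(x)}\prod_{j>m}(\lambda_j-x)^\beta\quad\text{on }(0,\lambda_{m+1}).
\]
Likewise $(\tl_1,\dots,\tl_m)$ has conditional law $P_{m,\tu}$, with $\tu$ built from $\tV$ and $\tl$. On $G_n$ we have $\lambda_{m+1}<\tl_{m+1}$, and for $0<x<\lambda_{m+1}$,
\begin{equation}
\label{force}
  \frac{1}{\beta n}\,\frac{d}{dx}\log\frac{\tu(x)}{u(x)}
  =V'(x)-\tV'(x)+\frac1n\sum_{j>m}\Bigl(\frac{1}{\lambda_j-x}-\frac{1}{\tl_j-x}\Bigr).
\end{equation}
Here $x<A$, so $V'(x)-\tV'(x)\ge-C$. For $m<j\le M$, the summand is at least
\[
  \frac{1}{At_j^2-x}-\frac{1}{\tA t_j^2-x}
  =\frac{(\tA-A)\,t_j^2}{(At_j^2-x)(\tA t_j^2-x)}
  \ge\Bigl(\frac1A-\frac1{\tA}\Bigr)\frac{1}{t_j^2}.
\]
For $j>M$, we drop the positive term and use $\tl_j-x\ge\tl_M-\lambda_M\ge(\tA-A)t_M^2$. Altogether, \eqref{force} is at least
\[
  -C+\Bigl(\frac1A-\frac1{\tA}\Bigr)\frac1n\sum_{j=m+1}^{M}\frac{1}{t_j^2}-\frac{1}{(\tA-A)\,t_M^2}.
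\]
This bound is deterministic and does not involve $x$. Since $\frac1n\sum_{m<j\le M}t_j^{-2}\to\frac1\delta-\frac1\eta$ and $t_M\to\eta$, it is positive for all large $n$ by \eqref{delta}.

For such $n$, Lemma \ref{lem:mono} gives $\int f\,dP_{m,u}-\int f\,dP_{m,\tu}\le0$ on $G_n$. Off $G_n$ this difference is at most one. Taking expectations proves the theorem, with $\epsilon_n=P(G_n^c)$ for large $n$.
\end{proof}

\subsection{Monotonicity in the weight}

We use Preston's continuous version \cite{Pr} of Holley's inequality \cite{Hol}; see also \cite[Theorem 2.2]{KR}. Write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum. If two probability densities $q$ and $\tilde q$ on $\RR_+^m$ satisfy
\begin{equation}
\label{holley}
  q(x)\,\tilde q(y)\le q(x\wedge y)\,\tilde q(x\vee y)\quad\text{for all }x,y,
\end{equation}
then $\int fq\le\int f\tilde q$ for every bounded increasing Borel function $f$.

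\begin{proof}[Proof of Lemma \ref{lem:mono}]
We check \eqref{holley} one factor at a time; the normalizing constants are the same on both sides. We may assume that the left side is nonzero, so that $x$ and $y$ have strictly increasing coordinates, lying in $(0,\ell)$ and $(0,\tilde\ell)$ respectively.

For the weights we need $u(x_i)\tu(y_i)\le u(x_i\wedge y_i)\tu(x_i\vee y_i)$. This is an identity if $x_i\le y_i$. If $y_i<x_i$, it is the monotonicity of $\tu/u$.

For the interaction we need, for each $i<j$,
\[
  (x_j-x_i)(y_j-y_i)\le(x_j\wedge y_j-x_i\wedge y_i)(x_j\vee y_j-x_i\vee y_i).
\]
This is an identity unless $y_i-x_i$ and $y_j-x_j$ have strictly opposite signs. In that case we may assume by symmetry that $x_i<y_i<y_j<x_j$. The right side is then $(y_j-x_i)(x_j-y_i)$, which exceeds the left side by $(y_i-x_i)(x_j-y_j)>0$.
\end{proof}

\section*{Appendix}

We prove Proposition \ref{prop:lln} by the usual free energy argument; compare \cite{KS}. Let $\nu$ be the probability measure proportional to $x^\gamma e^{-\beta V(x)}dx$, and let $H=\sum_{i\ne j}h(x_i,x_j)$, with $h$ as in \eqref{energy}. Listed in random order, the points have law $Z^{-1}e^{-\beta H/2}\,\nu^{\otimes n}$. If $\sigma$ is a probability measure with bounded density and compact support in $(0,\infty)$, then Jensen's inequality, applied first to $Z^{-1}=Ee^{\beta H/2}$ and then under $\sigma^{\otimes n}$, gives
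\[
  \frac\beta2\,EH\le-\log Z\le\frac\beta2\,n(n-1)I(\sigma)+n\int\log\frac{d\sigma}{d\nu}\,d\sigma.
\]
Take for $\sigma$ the convolution of $\mu_V$ with the uniform law on $[\epsilon,2\epsilon]$. The logarithmic energy is translation invariant and convex \cite[Lemma I.1.8]{ST}, so the convolution does not increase it. Also $\int V\,d\sigma\to\int V\,d\mu_V$ as $\epsilon\downarrow0$. Hence
\[
  \limsup_{n\to\infty}\,n^{-2}EH\le I(\mu_V).
\]

Let $\mu_n=\frac1n\sum_i\delta_{\lambda_i}$. We have $h(x,y)\ge\psi(x)+\psi(y)$, where $\psi(x)=V(x)-\log(1+x)$ is bounded below and tends to infinity. So $E\int\psi\,d\mu_n$ is bounded, and the laws of the $\mu_n$ are tight. For each $N$, the function $h\wedge N$ is bounded and continuous, and
\[
  \iint(h\wedge N)\,d\mu_n\,d\mu_n\le\frac{H}{n^2}+\frac Nn.
\]
Letting $n\to\infty$ and then $N\to\infty$ shows that any subsequential limit in law $\mu$ of $\mu_n$ satisfies $EI(\mu)\le I(\mu_V)$. By uniqueness of the minimizer, $\mu=\mu_V$ almost surely. Thus $\mu_n\to\mu_V$ weakly in probability. Since $F_V$ is continuous, the distribution functions converge uniformly in probability. \qed

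\end{document}
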